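\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cL}{{\cal L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\sl Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Multiple susceptibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin glass is placed in a small magnetic field and is required to keep an overlap at least $q$ with one of its zero-field equilibrium configurations. Replica theory predicts the susceptibility $\beta\int_q^1x(s)\,ds$, where $x$ is the Parisi function. I prove this formula, with an error bound, for Ising models with even $p$-spin interactions, at every temperature and for every $q$ in the support of the Parisi measure. I then go beyond linear response in the Sherrington-Kirkpatrick model. The susceptibility of a single state has a cusp of exact order $|h|$, and the nonlinear susceptibility is infinite at the intermediate levels of the tree of states where the overlap density is positive.
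\end{abstract}

\maketitle

\section{The response of a spin glass from a single state to the whole phase space}

The central result of Parisi's Nobel lecture \cite{Lecture} is that a mean-field spin glass has many equilibrium states, whose organization is encoded in a function $x(q)$. The lecture connects this function to measurements through a family of susceptibilities. One switches on a small field $h$ and forbids the system to reach an overlap smaller than $q$ with its original configuration. The predicted response is
\begin{equation}
\chi(q)=\beta\int_q^1x(s)\,ds\,.\label{CHI}
\end{equation}
At $q=0$ this is the thermodynamic susceptibility. At the Edwards-Anderson parameter $q_{EA}$ it is the single-state susceptibility $\beta(1-q_{EA})$.

In this paper the number of spins goes to infinity {\sl before} the field goes to zero. The field then changes the energy by an extensive amount, and the response cannot be read from the zero-field Gibbs measure. I will prove the following.
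\begin{itemize}
\item Eq.~(\ref{CHI}) holds on the whole support of the Parisi measure. The error in the free energy is at most of order $|h|^3$.
\item In a nondegenerate gap of the support, eq.~(\ref{CHI}) has to be corrected: the susceptibility is constant there.
\item In the Sherrington-Kirkpatrick (SK) model the error at $q=q_{EA}$ is exactly of order $|h|^3$.
\item In the same model, for an open dense set of $q\in(0,q_{EA})$, the error is at least of order $h^4\log(1/|h|)$.
\end{itemize}
Some neighboring subjects are left out:
\begin{itemize}
\item Dynamics. All the statements concern constrained Gibbs measures.
\item Odd interactions, and reference configurations equilibrated in a nonzero field.
\end{itemize}

\section{How the question arose}

The relation between response and correlation that lies behind eq.~(\ref{CHI}) was found in the study of aging by Cugliandolo and Kurchan \cite{CK}. Franz, M\'ezard, Parisi and Peliti related it to the static function $x(q)$ \cite{FMPP}, and Franz and Virasoro gave it a quasi-equilibrium interpretation \cite{FV}. The free energy of a copy tied to an equilibrium reference is the potential of Franz and Parisi \cite{FP,BFP}. These works use the arguments of theoretical physics and do not give mathematical proofs.

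The unconstrained system is now well understood. Its free energy is given by the Parisi formula \cite{Guerra,Tala}, from which the thermodynamic susceptibility can be read. Chen, Panchenko and Subag \cite{CPS}, following an idea of Subag \cite{Subag}, constructed the {\sl ancestor} states at each level of the tree. In 2026 Lopatto proved full replica symmetry breaking in the SK model for all $\beta>1$ \cite{Lop}, and Aronow and Lopatto identified the law of the overlaps in the unperturbed model \cite{AL}.

These theorems do not give the constrained response. The Franz-Parisi potential is usually studied rigorously by planting the reference configuration (see e.g.\ \cite{EMS}), and this is not possible in the glass phase. The free energy assigned to an ancestor in \cite{CPS} is designed to be insensitive to a field acting on its descendants, which is the effect we want to measure. I know of no earlier proof of eq.~(\ref{CHI}) for $q>0$. I have not found the two nonlinear singularities in the literature, even as predictions.

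\section{Two copies of one sample: the results}

For $\sigma\in\{-1,1\}^N$ let
\begin{equation}
H(\sigma)=\sum_p\frac{c_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}\,,\qquad \xi(s)=\sum_pc_p^2s^p\,.
\end{equation}
The sum runs over finitely many even $p\ge2$, $\xi$ is not zero, and the $J$'s are independent standard Gaussian variables. Thus $\E H(\sigma)H(\tau)=N\xi(R(\sigma,\tau))$, where $R(\sigma,\tau)=\sigma\cdot\tau/N$. The inverse temperature is absorbed in $H$. The SK model has $\xi(s)=\beta^2s^2/2$.

Draw the reference $\tau$ with probability $e^{H(\tau)}/Z$, where $Z=\sum_\sigma e^{H(\sigma)}$. With $\eps=\beta h$, define
\begin{equation}
Z_\tau(q,\eps)=\sum_{\sigma:\,R(\sigma,\tau)\ge q}e^{H(\sigma)+\eps\sum_i\sigma_i}\,,\qquad
f_N(q,\eps)=\frac1N\log\frac{Z_\tau(q,\eps)}{Z}\,.\label{DEF}
\end{equation}
Let $V_N=\E f_N$, the average being over $J$ and $\tau$. Let $V^-$ and $V^+$ be the lower and upper limits of $V_N$ as $N\to\infty$. Lemma~\ref{LCONC} will show that $f_N-V_N\to0$ in probability.

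We write $\mu$ for the Parisi measure at zero field, and
\begin{equation}
x(s)=\mu([0,s])\,,\qquad q_{EA}=\max\supp\mu\,,\qquad A(q)=\int_q^1x(s)\,ds\,.
\end{equation}
Constants $c,C>0$ may change from line to line. They never depend on $N$ or $\eps$.

\begin{theorem}\label{TMAIN}
There are $\eps_0,C>0$, depending only on $\xi$, such that for all $q\in\supp\mu$ and $|\eps|\le\eps_0$
\begin{equation}
\tfrac12A(q)\eps^2-C|\eps|^3\le V^-(q,\eps)\le V^+(q,\eps)\le\tfrac12A(q)\eps^2+C\eps^4\,.\label{MAIN}
\end{equation}
If $\eps\ne0$ and $\sigma$ is drawn with the weights in $Z_\tau(q,\eps)$, then with probability tending to one
\begin{equation}
\Big|\frac1N\sum_i\sigma_i-A(q)\eps\Big|\le C|\eps|^{3/2}\,,\qquad\mbox{and, if $q>0$,}\qquad q\le R(\sigma,\tau)\le q+C_q|\eps|\,.\label{OBS}
\end{equation}
\end{theorem}

Since $A(q)\eps=\chi(q)h$, eq.~(\ref{OBS}) says that response plotted against correlation follows the curve (\ref{CHI}), of slope $-\beta x(q)$.

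The next statement uses the function $G$ of eq.~(\ref{GDEF}) below, which attains its minimum at all points of $\supp\mu$.

\begin{theorem}\label{TGAP}
Let $q<q_{EA}$ lie in a gap of $\supp\mu$, and let $q^+$ be the upper end of the gap. If $G>\min G$ on $[q,q^+)$, then $V^\pm(q,\eps)=\frac12A(q^+)\eps^2+o(\eps^2)$.
\end{theorem}

For the SK model with $\beta>1$, Theorem 1.1 of \cite{Lop} states that $\supp\mu=[0,q_{EA}]$, that $\mu$ has a smooth density $P$ on $[0,q_{EA})$, and that it has an atom at $q_{EA}$. So Theorem~\ref{TMAIN} covers all $q\in[0,q_{EA}]$, and $P>0$ on an open dense subset of this interval.

\begin{theorem}\label{TSK}
Consider the SK model with $\beta>1$, and let $\eps\ne0$ be small enough.
\begin{itemize}
\item[(a)] There are $c,C>0$ such that
\begin{equation}
-C|\eps|^3\le V^\pm(q_{EA},\eps)-\tfrac12(1-q_{EA})\eps^2\le-c|\eps|^3\,.
\end{equation}
\item[(b)] If $0<q<q_{EA}$ and $P(q)>0$, there is $c=c(\beta,q)>0$ such that
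\begin{equation}
V^+(q,\eps)-\tfrac12A(q)\eps^2\le-c\,\eps^4\log(1/|\eps|)\,.
\end{equation}
\end{itemize}
\end{theorem}

In terms of the finite-field susceptibility $2\beta V^\pm/\eps^2$, part (a) is a cusp of order $|h|$. Part (b) says that the coefficient of $h^2$ is $-\infty$.

\section{What mathematicians have provided}

\subsection{The Parisi solution}

Put $\theta(s)=s\xi'(s)-\xi(s)$. For a nondecreasing $\zeta$ with values in $[0,1]$, let $\Phi_\zeta(s,y)$ solve
\begin{equation}
\partial_s\Phi_\zeta=-\tfrac12\xi''(s)\big(\Phi_\zeta''+\zeta(s)\Phi_\zeta'^{\,2}\big)\,,\qquad\Phi_\zeta(1,y)=\log2\cosh y\,.
\end{equation}
Primes on $\Phi$ denote derivatives in $y$, and $\Phi=\Phi_x$. I use the following facts \cite{Tala,AC,JT}.
\begin{itemize}
\item $N^{-1}\E\log Z\to\cP=\Phi(0,0)-\frac12\int_0^1x\,d\theta$.
\item Each $y$-derivative of $\Phi_\zeta$ is bounded uniformly in $\zeta$ and depends continuously on $\zeta\in L^1$. The map $\zeta\mapsto\Phi_\zeta$ is Lipschitz from $L^1$ to $L^\infty$. Moreover $|\Phi_\zeta'|<1$ and $c/\cosh^2y\le\Phi_\zeta''\le1$.
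\item Let $dX_s=\xi''x\,\Phi'(s,X_s)\,ds+\sqrt{\xi''}\,dB_s$ with $X_0=0$, and put $M_s=\Phi'(s,X_s)$ and $D_s=\Phi''(s,X_s)$. Then $dM=\sqrt{\xi''}D\,dB$, and the drift of $D$ is $-\xi''xD^2$.
\item Define
\begin{equation}
\Gamma(s)=\E M_s^2\,,\qquad G(s)=\int_s^1\xi''(t)\,(\Gamma(t)-t)\,dt\,.\label{GDEF}
\end{equation}
On $\supp\mu$ we have $G=\min G$ and $\Gamma(s)=s$. Also $0\in\supp\mu$ and $q_{EA}<1$.
\end{itemize}
The function $\bar D(s)=\E D_s$ satisfies $\bar D'=-x\Gamma'\le0$ and $\bar D(1)=1-\Gamma(1)$. An integration by parts gives $\bar D(q)=1-x(q)\Gamma(q)-\int_{(q,1]}\Gamma\,d\mu$. Therefore
\begin{equation}
\bar D(q)=A(q)\qquad\mbox{for }q\in\supp\mu\,.\label{DA}
\end{equation}

\subsection{Moving a few spins}

With probability tending to one, $|H|\le CN$ and $|\nabla H|\le C\sqrt N$ on $[-1,1]^N$. The same holds for the other Gaussian polynomials below, on any ball of radius $O(\sqrt N)$, and the suprema also obey these bounds in mean. Suppose that each configuration of a set can be sent into a second set by flipping at most $dN$ spins. Then the free energy per spin of the first set exceeds that of the second by at most $C\sqrt d$. Indeed the energy changes by at most $C\sqrt d\,N$, and each image has at most $e^{C\sqrt dN}$ preimages. I call this the {\sl flipping bound}.

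\subsection{Ancestors and their bands}

I need two results of Chen, Panchenko and Subag \cite{CPS}. Fix $q\in\supp\mu$. The function $\Lambda(a)=\inf_y(\Phi(q,y)-ay)$ is continuous on $[-1,1]$. Theorem 3 of \cite{CPS} states that, in probability,
\begin{equation}
\max_{m\in[-1,1]^N,\ |m|^2=qN}\frac1N\Big(H(m)+\sum_i\Lambda(m_i)\Big)-\frac12\int_q^1x\,d\theta\ \longrightarrow\ \cP\,.\label{TAP}
\end{equation}

A {\sl profile} $\nu$ is a finite list of values $a_j\in(-1,1)$ with weights $\nu_j>0$ summing to one. Put $q_\nu=\sum_j\nu_ja_j^2$. Let $m$ be equal to $a_j$ on a block $I_j$ of sites, with $|I_j|/N\to\nu_j$, and write $\rho=\sigma-m$. Let $\tilde H$ be the centered Gaussian polynomial with covariance $N\xi_m(R(\rho,\rho'))$, where
\begin{equation}
\xi_m(r)=\xi(q_m+r)-\xi(q_m)-\xi'(q_m)r\,,\qquad q_m=|m|^2/N\,.
\end{equation}
The Parisi formula on the band (Theorem 10 of \cite{CPS}) gives, for all real $v_j$,
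\begin{multline}
\lim_{N\to\infty}\frac1N\E\log\sum_{\sigma:\,|m\cdot\rho|\le2}\exp\Big(\tilde H(\rho)+\sum_jv_j\sum_{i\in I_j}\rho_i\Big)\\
=\inf_{\lambda,\zeta}\Big\{\sum_j\nu_j\big[\Phi_\zeta(q_\nu,v_j+\lambda a_j)-a_j(v_j+\lambda a_j)\big]-\frac12\int_{q_\nu}^1\zeta\,d\theta\Big\}\,.\label{BAND}
\end{multline}
Three remarks connect this with the form used in \cite{CPS}.
\begin{itemize}
\item The formula is written there with the terminal condition $\log2\cosh y-ay$ and the correction $\frac12\int_{q_\nu}^1(s-q_\nu)\xi''\zeta\,ds$. The corresponding solution is $\Phi_\zeta(q_\nu,y-aI)-ay+a^2I/2$, with $I=\int_{q_\nu}^1\xi''\zeta$. The shift $aI$ is absorbed in $\lambda$.
\item The band has width $o(N)$ there. By the flipping bound this gives the same limit.
\item The $a_j$ are nonnegative there, and $v_j$ is a function of $a_j$. Signs are removed by reversing blocks. Equal values are separated by a small perturbation, since at fixed $v$ both sides are continuous in $(a_j)$ when $q_\nu>0$. For $q_\nu=0$, eq.~(\ref{BAND}) is the usual Parisi formula with external fields.
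\end{itemize}

\section{All equilibrium configurations respond in the same way}

Let $g$ be a vector of independent uniform signs, independent of $(J,\tau)$. When $g$ appears as a scalar it is one such sign.

\begin{lemma}\label{LCONC}
The law of $f_N$ does not change if $\eps\sum_i\sigma_i$ is replaced by $\eps g\cdot\sigma$. For $|\eps|\le1$ and $d>0$,
\begin{equation}
\Prob(|f_N-V_N|\ge d)\le4e^{-cNd^2}\,,\qquad\Prob(|\E_gf_N-V_N|\ge d)\le2e^{-cNd^2}\,.
\end{equation}
The same holds with the constraint $R(\sigma,\tau)=r$, for any possible value $r$ of the overlap.
\end{lemma}

\pf
Put $\hat J_{i_1\dots i_p}=J_{i_1\dots i_p}\tau_{i_1}\cdots\tau_{i_p}$. The vector $\tau$ is uniform. Given $\tau$, the density of $\hat J$ is proportional to
\[
\exp\big(-|\hat J|^2/2+H_{\hat J}(1,\dots,1)-\log Z(\hat J)\big)\,,
\]
which does not depend on $\tau$. After the change $\sigma_i\to\sigma_i\tau_i$, the couplings are $\hat J$ and the reference is $(1,\dots,1)$. The field is $\eps\tau_i$ in one case and $\eps\tau_ig_i$ in the other. In both cases its signs are uniform and independent of $\hat J$, which proves the first claim.

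Since $\log Z$ is convex, minus the logarithm of the density has Hessian at least the identity. Gaussian concentration therefore holds for $\hat J$ \cite{Ledoux}. The function $Nf_N$ is $2\sqrt{N\xi(1)}$-Lipschitz in $\hat J$, and it changes by at most $2|\eps|$ when one sign of the field is reversed. The bounded differences inequality completes the proof.
\epf

Log-concavity of the disorder given a sample is also used by Boursier and Mourrat \cite{BM}. Here it has an important consequence: to bound $V_N$ from below it is enough to find good references of total Gibbs weight $e^{-o(N)}$. From now on the field is $\eps g$.

\section{The upper bound: interpolation with a quenched reference}

The method is Guerra's interpolation \cite{Guerra} for two coupled copies, as in \cite{Tala}. The second copy enters with a small power $\delta$, so that it does not act back on the reference.

\subsection{A comparison principle}

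For nonnegative weights and $0<\delta\le1$, let
\begin{equation}
\Psi(\cX)=\log\sum_au_a\Big(\sum_bv_{ab}\,e^{\cX_{ab}/\delta}\Big)^\delta\,.
\end{equation}
Its gradient has the form $\pi_{ab}=\pi_a\pi_{b|a}$, with $\pi_a$ and $\pi_{b|a}$ probabilities. For $(a,b)\ne(a',b')$ its mixed derivative is
\[
-(\delta^{-1}-1)\,1_{a=a'}\,\pi_a\pi_{b|a}\pi_{b'|a}-\pi_{ab}\pi_{a'b'}\le0\,.
\]
Gaussian interpolation gives the following rule. If two centered Gaussian families have the same variances, and $\cX^0$ has larger covariances than $\cX^1$, then $\E\Psi(\cX^0)\le\E\Psi(\cX^1)$. Countable sums are handled by truncation.

The weights will be unnormalized Ruelle cascades $(u_\alpha)$ with parameters $0<x_1<\dots<x_n<1$ \cite{PanBook}. Let $F_n(\alpha)$ be a function of independent marks along the path to $\alpha$, and set $F_{l-1}=x_l^{-1}\log\E_le^{x_lF_l}$. Then $\sum u_\alpha e^{F_n(\alpha)}$ has the law of $e^{F_0}\sum u_\alpha$. The total mass has an integrable logarithm and finite moments of order less than $x_1$.

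Suppose that the marks contain the Gaussian increments of a process $z$ of variance $\xi'(s)$, for $s\le s_n$, and that the $x_l$ are the values of a step function $x$. If $F_n=\Phi(s_n,z_{s_n})+W$, then
\begin{equation}
F_0\le\Phi(0,0)+\log\E\,e^W\,,\label{REC}
\end{equation}
where on the right $z$ is replaced by the diffusion $X$. To see this, subtract $\Phi$ at each level. The remainder obeys the same recursion under the law tilted by $e^{x_l\Delta\Phi}$, which is the law of $X$ by Girsanov's theorem. Then use $x_l^{-1}\log\E e^{x_lW}\le\log\E e^W$. A general $x$ is reached by $L^1$ approximation.

\subsection{The bound}

A {\sl trial} for $r\in[0,1]$ is a bounded measurable function $k$ on $[0,1]$ and a number $w$, with $\int k=r$ and $\int k^2\le w\le1$. In the SK model all trials are allowed. For other $\xi$ we allow only $k=1_{[0,r]}$, $w=r$. With an independent standard Gaussian $z_0$, define
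\begin{equation}
p(s)=\int_0^sk\,,\qquad Y=\int_0^1k\,dX+\Big(\xi'(w)-\int_0^1k^2\xi''\Big)^{1/2}z_0\,,
\end{equation}
\begin{equation}
U(k,w,\eps)=\E\Phi(w,Y+\eps g)-\int_0^1x(s)\,d\theta(p(s))-\frac12\int_w^1x\,d\theta-\cP\,.\label{U}
\end{equation}

\begin{lemma}\label{LUP}
For $q\in[0,1]$ and $|\eps|\le1$ we have $V^+(q,\eps)\le\sup_{r\in[q,1]}\inf_{(k,w)}U(k,w,\eps)$, where the infimum is over the allowed trials for $r$.
\end{lemma}

\pf
Let $Z_\tau^=$ and $V_N^=$ be defined with the constraint $R=r$. There are at most $N+1$ values of $r$. By Lemma~\ref{LCONC} it suffices to show $V_N^=\le U+o(1)$, uniformly in $r$ and in the trial.

Put $w(s)=w-\int_s^1k^2$, and follow the matrix path
\[
Q(s)=\begin{pmatrix}s&p(s)\\p(s)&w(s)\end{pmatrix}\,,\qquad0\le s\le1\,.
\]
Then increase the last entry from $w$ to $1$. The final matrix is the overlap matrix of the pair $(\tau,\sigma)$. The entrywise images $\xi'(Q)$ and $\theta(Q)$ have positive semidefinite increments. This is evident for $k=1_{[0,r]}$. For the SK model it follows from $dQ\ge0$ and the Schur product theorem.

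Take a cascade $(u_\alpha)$ for the first part of the path, with parameters approximating $x$. Attach to each leaf $\alpha$ an independent cascade $(v_{\alpha\gamma})$ for the second part, with parameters in $(\delta,1)$ approximating $\zeta=\max(x,\delta)$. On the resulting tree take independent centered Gaussian pairs $(z_i,z_i')$, $i\le N$, and $(y,y')$. Their covariances are $\xi'(Q)$ and $\theta(Q)$ respectively, with $Q$ evaluated at the last common vertex. The part corresponding to $Q(0)$ sits at the root.

Apply the comparison principle with $a=(\alpha,\tau)$, $b=(\gamma,\sigma)$, weights $u_\alpha$ and $v_{\alpha\gamma}e^{\eps g\cdot\sigma}1_{R(\sigma,\tau)=r}$, and
\[
\cX^0=H(\tau)+\delta H(\sigma)+\sqrt N(y+\delta y')\,,\qquad\cX^1=z\cdot\tau+\delta z'\cdot\sigma\,.
\]
The difference of the covariances is a positive combination of four terms $\xi(R_{jl})-R_{jl}\xi'(Q_{jl})+\theta(Q_{jl})$. They are nonnegative because $\xi$ is convex, and they vanish on the diagonal.

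In $\Psi(\cX^1)$ we now drop the constraint $R=r$. The inner cascade then produces $\exp\sum_i\Phi_\zeta(w,z'_{i,\alpha}+\eps g_i)$ times an independent copy of its total mass. This mass has a finite moment of order $\delta$, and it contributes the same additive constant to both sides. The outer recursion factorizes over the sites, and we bound it by eq.~(\ref{REC}) with $W=\delta\Phi_\zeta(w,z'+\eps g)$. The variables at the root are averaged by Jensen's inequality. We obtain
\begin{multline*}
\frac1N\E\log\sum_\tau e^{H(\tau)}(Z_\tau^=)^\delta+\frac12\int_0^1x\,d\big[\theta(s)+2\delta\theta(p(s))+\delta^2\theta(w(s))\big]+\frac\delta2\int_w^1\zeta\,d\theta\\
\le\Phi(0,0)+\log\E\,e^{\delta\Phi_\zeta(w,Y+\eps g)}\,.
\end{multline*}
The variable $Y$ has uniformly Gaussian tails and $|\zeta-x|\le\delta$. Hence the last term is $\delta\,\E\Phi(w,Y+\eps g)+O(\delta^2)$. By Jensen's inequality the first term is at least $\cP_N+\delta(V_N^=+\cP_N)$, where $\cP_N=N^{-1}\E\log Z$. Thus
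\[
V_N^=\le U+C\delta+(1+\delta^{-1})|\cP_N-\cP|\,.
\]
Let $N\to\infty$ and then $\delta\to0$.
\epf

For the simple trial $k=1_{[0,r]}$, $w=r$, we have $Y=X_r$. By It\^o's formula, $\E\Phi(r,X_r)=\Phi(0,0)+\frac12\int_0^rx\xi''\Gamma\,ds$. At $\eps=0$ this gives $U=-\frac12\int_0^rx\,dG$. Integrate by parts, using $G=\min G$ on $\supp\mu$, and expand in $\eps$:
\begin{equation}
U(1_{[0,r]},r,\eps)\le\tfrac12\bar D(r)\eps^2-\tfrac12x(r)\big(G(r)-\min G\big)+C\eps^4\,.\label{SIMPLE}
\end{equation}
Since $\bar D$ is nonincreasing, eq.~(\ref{DA}) gives the upper bound in eq.~(\ref{MAIN}).

\section{The lower bound, with the help of the ancestors}

Fix $q\in\supp\mu$ and put $\cT=\E\Lambda(M_q)-\frac12\int_q^1x\,d\theta$. We find an ancestor at level $q$, and we show that its descendants have the required response. Both $\tau$ and $\sigma$ will be chosen among them.

\subsection{The magnetizations of an ancestor}

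\begin{lemma}\label{LANC}
Let $m^0$ be a maximizer in eq.~(\ref{TAP}). In probability, the empirical law of its coordinates converges to the law of $M_q$, and $H(m^0)/N\to\cP-\cT$.
\end{lemma}

\pf
Let $\varphi$ be continuous on $[-1,1]$, let $\kappa>0$, and put $\psi=\Lambda+\kappa\varphi$. Use the comparison principle with one cascade on $[0,q]$, with $a=\alpha$, and with $b=m$ on the sphere $|m|^2=qN$. Take the weights $\exp(\sum_i\psi(m_i)/\delta)$ and the families $H(m)+\sqrt Ny_\alpha$ and $z_\alpha\cdot m$, and let $\delta\to0$. With $\psi^*(y)=\max_a(ay+\psi(a))$, eq.~(\ref{REC}) gives
\[
\frac1N\E\max_m\Big(H(m)+\sum_i\psi(m_i)\Big)\le\Phi(0,0)-\frac12\int_0^qx\,d\theta+\log\E\,e^{\psi^*(X_q)-\Phi(q,X_q)}\,.
\]
At $\kappa=0$ we have $\psi^*=\Phi(q,\cdot)$, with the unique maximizer $a=\Phi'(q,y)$. By dominated convergence the last term is $\kappa\E\varphi(M_q)+o(\kappa)$.

The maximum concentrates around its mean. Subtract eq.~(\ref{TAP}), divide by $\kappa$, and let $N\to\infty$ and then $\kappa\to0$. We get $N^{-1}\sum_i\varphi(m_i^0)\le\E\varphi(M_q)+o(1)$. The same holds for $-\varphi$, which proves the first claim. The second follows from eq.~(\ref{TAP}).
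\epf

\subsection{A bound valid around all centers at once}

The ancestor depends on $J$, so we need a bound that holds simultaneously for exponentially many centers. Given a profile $\nu$, fix block sizes $n_j$ and values $a_j^N$, with $n_j/N\to\nu_j$, $a_j^N\to a_j$, and $n_j(1+a_j^N)/2$ an integer. Let $\cM_N$ be the set of partitions of the sites into blocks $I_j$ of these sizes. Each partition carries the vector $m$ equal to $a_j^N$ on $I_j$, and we denote it by $m$. Put
\begin{equation}
S(m)=\Big\{\sigma:\ \sum_{i\in I_j}(\sigma_i-m_i)=0\mbox{ for all }j\Big\}\,,
\end{equation}
\begin{equation}
\cP_\eps(\nu)=\inf_{\zeta,(y_j)}\Big\{\sum_j\nu_j\big[\E\Phi_\zeta(q_\nu,y_j+\eps g)-a_jy_j\big]-\frac12\int_{q_\nu}^1\zeta\,d\theta\Big\}\,.
\end{equation}
Splitting a block into two blocks with the same value does not change $\cP_\eps$.

\begin{lemma}\label{LBAND}
For every $\eta>0$, with probability tending to one, all $m\in\cM_N$ satisfy
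\begin{equation}
\E_g\log\sum_{\sigma\in S(m)}e^{H(\sigma)+\eps g\cdot\sigma}\ge H(m)+N\cP_\eps(\nu)-\eta N\,.
\end{equation}
\end{lemma}

\pf
On $S(m)$ we have $\rho\cdot m=0$. A computation of covariances shows that $H(\sigma)-H(m)-\nabla H(m)\cdot\rho$ has there the law of $\tilde H(\rho)$, and we use the same name for it. Define
\[
\cF(J,v)=\E_g\log\sum_{\sigma\in S(m)}e^{\tilde H(\rho)+(v+\eps g)\cdot\rho}\,,\qquad v\in\mathbb R^N\,.
\]
This function is convex in $(J,v)$. We must bound $\cF(J,\nabla H(m))$ from below.

{\sl Step 1: the mean.} Split each block according to the sign of $g_i$, and apply eq.~(\ref{BAND}) with the fields $v_j\pm\eps$. Replacing $a_j^N$ by $a_j$ costs $o(N)$. Call the limit $\Pi(v)$, where $v=(v_j)$. Then $\inf\Pi=\cP_\eps(\nu)$. The infimum is attained at some $v^*$, because $\Phi_\zeta(q_\nu,y)\ge|y|$ and $|a_j|<1$.

The function $\Pi$ is convex, being a limit of convex functions. It is also an infimum of functions with Hessian at most the identity. It is therefore differentiable, with zero gradient at $v^*$. By concentration of the free energy and the exponential Chebyshev inequality, the sum at $v^*$ is carried by configurations with $\sum_{i\in I_j}\rho_i=o(N)$ for all $j$. The flipping bound sends them into $S(m)$, so
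\begin{equation}
\E\cF(J,0)\ge N\cP_\eps(\nu)-o(N)\,.\label{MEAN}
\end{equation}

{\sl Step 2: chaos.} This step follows an argument of Chatterjee \cite{Chat}. Consider two systems on $S(m)$ at $v=0$, with independent fields $g,g'$ and with couplings of correlation $t$. Let $\phi(t)=\E\langle R(\rho,\rho')^2\rangle$. We claim that $\phi(t)\to0$ for each $t\in(0,1)$.

At $t=0$ the averaged law of $\sigma'$ is invariant under permutations inside the blocks, so it is uniform on $S(m)$. Hoeffding's inequality for sampling without replacement \cite{Hoef} bounds the probability of $R(\rho,\rho')=r$ by $2e^{-Nr^2/8}$. By Jensen's inequality, the mean logarithm of the pair partition function restricted to this event is at most $2\E\cF(J,0)+\log2-Nr^2/8$.

Convexity of $\xi$ gives $0\le\xi_m(r)\le\xi''(1)r^2/2$ for all possible overlaps. By Gaussian integration by parts, the $t$-derivative of the restricted mean logarithm is at most $N\xi_m(r)$. So for $t\le t_0=\min(1/2,1/(8\xi''(1)))$ the restriction still costs $Nr^2/16-\log2$. Concentration of the restricted and unrestricted free energies gives $\phi(t)\to0$ for these $t$.

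Now $\phi(t)=N^{-2}\sum_{i,l}\E[K_{il}(J)K_{il}(J')]$, where $K_{il}=\E_g\langle\rho_i\rho_l\rangle$. Expanding in Hermite polynomials, $\phi$ is a power series in $t$ with nonnegative coefficients, and $\phi(1)\le1$. H\"older's inequality gives $\phi(t_0^\lambda)\le\phi(t_0)^\lambda$ for $0<\lambda<1$. This proves the claim.

{\sl Step 3: the lower tail.} We use the principle that a convex function with small gradient has a very thin lower tail (compare \cite{PV}). Put
\[
\cF_t(J,v)=\E_{J'}\cF(\sqrt t\,J+\sqrt{1-t}\,J',v)\,.
\]
At $v=0$, in the notation of Step 2,
\[
\E|\nabla_J\cF_t|^2=tN\,\E\langle\xi_m(R(\rho,\rho'))\rangle=o(N)\,,\qquad\E|\nabla_v\cF_t|^2=N\,\E\langle R(\rho,\rho')\rangle=o(N)\,.
\]
So there is a set of couplings, of probability at least $1/2$, on which both gradients are $o(\sqrt N)$ and $\cF_t(J,0)\ge\E\cF(J,0)-o(N)$. By Gaussian isoperimetry, $J$ is within distance $K\sqrt N$ of this set with probability at least $1-e^{-K^2N/2}$. Convexity then gives
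\[
\cF_t(J,v)\ge\E\cF(J,0)-o(N)\qquad\mbox{for all }|v|\le K\sqrt N\,.
\]
Choose $K$ so large that the union bound over $\cM_N$ succeeds and that $|\nabla H|\le K\sqrt N$ on the cube with probability tending to one. The bounds on $H$ and $\nabla H$ also give $|\cF_t-\cF|\le C\sqrt{1-t}\,N$, uniformly in $m$ and $v$. Take $t$ close to $1$ and use eq.~(\ref{MEAN}).
\epf

\subsection{Putting the pieces together}

The last ingredient concerns a single spin. It is proved in the Appendix.

\begin{lemma}\label{LVAR}
For small $|\eps|$, every nondecreasing $\zeta:[q,1]\to[0,1]$, and every bounded function $y$ of $X_q$,
\begin{equation}
\E\big[\Phi_\zeta(q,y+\eps g)-M_qy\big]-\frac12\int_q^1\zeta\,d\theta\ge\cT+\tfrac12A(q)\eps^2-C|\eps|^3\,.\label{VAR}
\end{equation}
The constants depend only on $\xi$.
\end{lemma}

Cut $(-1,1)$ into intervals of length at most $\eta$. Let $\nu_j$ be the probability that $M_q$ lies in the $j$th interval, and let $a_j$ be its conditional mean there. Intervals of probability zero are discarded. Then $q-\eta^2\le q_\nu\le q$. Since $\Phi_\zeta$ decreases in $s$, Lemma~\ref{LVAR} gives
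\begin{equation}
\cP_\eps(\nu)\ge\cT+\tfrac12A(q)\eps^2-C|\eps|^3-C\eta\,.\label{PNU}
\end{equation}

The statements in the next two paragraphs hold with probability tending to one. By Lemma~\ref{LANC}, sorting the coordinates of $m^0$ gives an $m\in\cM_N$ with $|m-m^0|\le2\eta\sqrt N$. Hence $H(m)/N\ge\cP-\cT-C\eta$. Lemma~\ref{LBAND} and eq.~(\ref{PNU}), both at $\eps=0$, show that $S(m)$ has Gibbs weight at least $e^{-C\eta N}$.

Take any $\tau\in S(m)$, and split each block according to the sign of $\tau_i$. The sizes of the new blocks do not depend on $\tau$. Adjust their values by $O(1/N)$ to meet the integrality condition, and call the new center $m'$. Every $\sigma\in S(m')$ satisfies
\[
\sigma\cdot\tau=m'\cdot\tau=|m|^2+O(1)\ge N(q-\eta^2)-o(N)\,.
\]
Apply Lemma~\ref{LBAND} to the refined profile, and use the flipping bound to raise the overlap to $q$. Since $N^{-1}\log Z\to\cP$, we find, for all $\tau\in S(m)$,
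\begin{equation}
\E_gf_N(q,\eps)\ge\tfrac12A(q)\eps^2-C|\eps|^3-C\eta\,.\label{GOOD}
\end{equation}

Under the joint law of $(J,\tau)$, eq.~(\ref{GOOD}) therefore has probability at least $\frac12e^{-C\eta N}$. By Lemma~\ref{LCONC}, $V^-(q,\eps)$ is at least its right side minus $C\sqrt\eta$. Letting $\eta\to0$ completes the proof of eq.~(\ref{MAIN}).

We turn to eq.~(\ref{OBS}), with the uniform field. Put $d=|\eps|^{3/2}$, and decrease $\eps_0$ if necessary. The constrained probability that the magnetization exceeds $A(q)\eps+Kd$ is at most
\[
\exp N\big[f_N(q,\eps+d)-f_N(q,\eps)-d\,(A(q)\eps+Kd)\big]\,.
\]
By eq.~(\ref{MAIN}) and Lemma~\ref{LCONC}, the bracket is at most $(C-K)|\eps|^3+o(1)$, which is negative for large $K$. The other tail is treated in the same way.

If $q>0$ then $x(q)>0$, so $\bar D'\le-c_q<0$ on $[q,1]$. The constrained probability of $R\ge q+K|\eps|$ is $\exp N[f_N(q+K|\eps|,\eps)-f_N(q,\eps)]$. By eqs.~(\ref{SIMPLE}) and (\ref{MAIN}), the bracket is at most $(C-c_qK/2)|\eps|^3+o(1)$. This proves Theorem~\ref{TMAIN}.

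For Theorem~\ref{TGAP}, the lower bound follows from $V^-(q,\eps)\ge V^-(q^+,\eps)$. For the upper bound, fix a small $\eta>0$. On $[q,q^+-\eta]$ the second term in eq.~(\ref{SIMPLE}) is below a negative constant. For larger $r$ the right side of eq.~(\ref{SIMPLE}) is at most $\frac12\bar D(q^+-\eta)\eps^2+C\eps^4$. Let $\eps\to0$ and then $\eta\to0$.

\section{Marginal stability and the nonlinear response}

In this section the model is SK with $b=\beta^2>1$. Since $\Gamma(s)=s$ on $[0,q_{EA}]$, we have there the marginality condition
\begin{equation}
b\,\E D_s^2=1\,.\label{MARG}
\end{equation}
It makes certain deformations of the simple trial very cheap.

\begin{lemma}\label{LMARG}
Let $r_0\in[0,q_{EA}]$. Let $(k,w)$ be a trial with $k=1$ on $[0,r_0]$ that satisfies the balance condition
\begin{equation}
\int_{r_0}^1x(s)k(s)\,ds=\int_{r_0}^wx(s)\,ds\,.\label{BAL}
\end{equation}
Put $L=\int_{r_0}^1|k|+w-r_0$ and
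\begin{equation}
\Omega=\int_{r_0}^1|k(s)|\int_{r_0}^s|k(t)|\,(t-r_0)\,\mu((r_0,t])\,dt\,ds\,.
\end{equation}
Then $U(k,w,\eps)\le\frac12A(w)\eps^2+C(\Omega+L^3+\eps^2L^2+\eps^4)$.
\end{lemma}

\pf
Build $Y$ continuously, starting from $Y=X_{r_0}$ and $\omega=p=r_0$. First let $s$ run from $r_0$ to $1$, with $dY=k\,dX$, $dp=k\,ds$ and $d\omega=k^2ds$. Then freeze $s$ and $p$, and add independent Brownian noise until $\omega=w$. Throughout, $d\langle Y\rangle=b\,d\omega$, and the total variation of $(p,\omega)$ is $L$. Put
\[
\tilde M=\Phi'(\omega,Y)\,,\quad\tilde D=\Phi''(\omega,Y)\,,\quad\hat p=\E M\tilde M\,,\quad\hat\omega=\E\tilde M^2\,,\quad d\Xi=x(s)\,dp-x(\omega)\,d\omega\,.
\]
Initially $\hat p=\hat\omega=r_0$ and $\Xi=0$. By eq.~(\ref{BAL}), $\Xi$ also vanishes at the end. It\^o's formula gives
\begin{align}
U(k,w,0)&=b\int x(s)(\hat p-p)\,dp-\frac b2\int x(\omega)(\hat\omega-\omega)\,d\omega\,,\label{U0}\\
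d\hat p&=b\,\E[D\tilde D]\,dp+b\,x(s)\E[\tilde DM^2]\,dp-b\,x(\omega)\E[\tilde DM\tilde M]\,d\omega\,,\nonumber\\
d\hat\omega&=b\,\E[\tilde D^2]\,d\omega+2b\,x(s)\E[\tilde DM\tilde M]\,dp-2b\,x(\omega)\E[\tilde D\tilde M^2]\,d\omega\,,\nonumber\\
d\,\E\tilde D&=b\,x(s)\E[M\Phi'''(\omega,Y)]\,dp-b\,x(\omega)\E[\tilde D^2+\tilde M\Phi'''(\omega,Y)]\,d\omega\,.\nonumber
\end{align}

Each expectation on the right has the form $\E[F(\omega,Y)\psi(X_s)]$, where $F$ is a polynomial in derivatives of $\Phi$ and $\psi$ is bounded and Lipschitz. We may replace $(\omega,Y)$ by $(r_0,X_{r_0})$ with an error $O(L)$. Indeed, the martingale of conditional expectations of $\psi(X_s)$ is bounded and has a bounded diffusion coefficient. Its product with $F(\omega,Y)$ therefore has drift $O(|dp|+d\omega)$.

Make this replacement, and use eq.~(\ref{MARG}) and the martingale property of $M$. Up to errors $O(L)(|dp|+d\omega)$ we get
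\[
d(\hat p-p)=b\,e(s)\,dp+b\kappa_1\,d\Xi\,,\qquad d(\hat\omega-\omega)=2b\kappa_1\,d\Xi\,,\qquad d\,\E\tilde D=-x(\omega)\,d\omega+b\kappa_2\,d\Xi\,.
\]
Here $\kappa_1=\E[D_{r_0}M_{r_0}^2]$, $\kappa_2=\E[M_{r_0}\Phi'''(r_0,X_{r_0})]$, and
\[
e(s)=\E[D_{r_0}(D_s-D_{r_0})]+x(s)j(s)\,,\qquad j(s)=\E[D_{r_0}(M_s^2-M_{r_0}^2)]\,.
\]
We have $j'=b\,\E[D_{r_0}D_s^2]\in[0,b]$, and the first term of $e$ equals $-\int_{r_0}^sx\,dj$. Hence
\[
0\le e(s)=\int_{(r_0,s]}j\,d\mu\le b\,(s-r_0)\,\mu((r_0,s])\,.
\]
In eq.~(\ref{U0}) the terms containing $\kappa_1$ add up to $b^2\kappa_1\int\Xi\,d\Xi=0$. Therefore $U(k,w,0)\le b^2\Omega+CL^3$.

At the end of the path, $\E\tilde D=A(r_0)-\int_{r_0}^wx+O(L^2)=A(w)+O(L^2)$. Expanding eq.~(\ref{U}) in $\eps$ proves the lemma.
\epf

\subsection{The cusp of a single state}

Let $q=q_{EA}$ and $\eta=\gamma|\eps|$, with a small constant $\gamma>0$. For $r\ge q+\eta$, eq.~(\ref{SIMPLE}) gives $U\le\frac12A(q)\eps^2-c\eta\eps^2+C\eps^4$.

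For $q\le r\le q+\eta$, take $r_0=q-\eta$. Let $k=1$ on $[0,r_0]$ and on $[q,q+r-r_0]$, and $k=0$ elsewhere. Then $\int k=\int k^2=r$. Since $x=1$ above $q$, the balance condition is solved by
\[
w=r+\int_{q-\eta}^q(1-x(s))\,ds\,,\qquad\mbox{so that}\quad r+\mu(\{q\})\eta\le w\le r+\eta\,.
\]
Thus $A(w)\le A(q)-\mu(\{q\})\eta$, while $L\le5\eta$ and $\Omega\le C\eta^3$. Lemma~\ref{LMARG} gives
\[
U\le\tfrac12A(q)\eps^2-\big(\tfrac12\mu(\{q\})\gamma-C\gamma^3\big)|\eps|^3+C\eps^4\,.
\]
The atom $\mu(\{q\})$ is positive, so the bracket is positive for small $\gamma$. Lemma~\ref{LUP} and the lower bound in eq.~(\ref{MAIN}) prove Theorem~\ref{TSK}(a).

\subsection{The logarithm at intermediate levels}

Suppose $P(q)>0$. Fix $d>0$ such that $[q,q+3d]\subset(0,q_{EA})$ and $c\le P\le C$ on this interval. For $r\ge q+d$, eq.~(\ref{SIMPLE}) gives $U\le\frac12A(q)\eps^2-c\eps^2$ for small $\eps$.

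For $q\le r\le q+d$, take $r_0=r$, $\ell=|\eps|^{1/2}$ and $\kappa=\gamma\eps^2$. For $t\ge0$ put $p(r+t)=r-\kappa\varphi(t)$, where
\[
\varphi(t)=\begin{cases}t/\ell^2,&0\le t\le\ell,\\1/t,&\ell\le t\le d,\\(2d-t)_+/d^2,&t\ge d.\end{cases}
\]
After an integration by parts, the left side of eq.~(\ref{BAL}) is
\[
\Delta=\kappa\int_0^{2d}\varphi(t)P(r+t)\,dt\,,\qquad c\,\kappa\log(1/\ell)\le\Delta\le C\kappa\log(1/\ell)\,.
\]
Choose $w$ so that $\int_r^wx=\Delta$. Then $\Delta\le w-r\le\Delta/x(q)$ and $A(w)\le A(q)-\Delta$. This is a trial, because $\int_r^1k^2\le C\kappa^2/\ell^3\le\Delta$ for small $\eps$.

We have $L\le C(\kappa/\ell+\Delta)\le C|\eps|^{3/2}$. The inner integral in $\Omega$, taken up to $r+t$, is at most $C\kappa\int_0^t|\varphi'(u)|u^2du\le C\kappa t$. Hence
\[
\Omega\le C\kappa^2\int_0^{2d}t\,|\varphi'(t)|\,dt\le C\kappa^2\log(1/\ell)\,.
\]
Lemma~\ref{LMARG} now gives
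\[
U\le\tfrac12A(q)\eps^2-(c\gamma-C\gamma^2)\,\eps^4\log(1/\ell)+C\eps^4\,.
\]
A small $\gamma$ and Lemma~\ref{LUP} prove Theorem~\ref{TSK}(b). The logarithm is the integral $\int\mu(ds)/(s-q)$: all the levels of the tree just above $q$ contribute to it.

\section{On what remains open}

The function $x(q)$ has two descriptions. It is the distribution function of the overlap between equilibrium states, and by Theorem~\ref{TMAIN} it is also minus the slope of $A$, the response of a constrained system. The second description needs only one typical sample and one typical reference configuration.

The order of the nonlinear correction is determined here only at $q_{EA}$. At the intermediate levels of Theorem~\ref{TSK}(b), I have proved that it lies between $h^4\log(1/|h|)$ and $|h|^3$. I expect the first order to be the correct one, but I have no proof. Whether a physical dynamics follows these constrained measures is a separate question, which the present methods do not address.

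\section*{Appendix\\ On a change of clock}

We prove Lemma~\ref{LVAR}. The idea of bounding a Parisi functional from below by means of a martingale comes from the control representation of \cite{AC} and from Mourrat's inversion of the Parisi formula \cite{Mourrat}. The martingale used here is a slightly delayed copy of the magnetization in the field.

Use the time $u=\xi'(s)$, which runs from $u_0=\xi'(q)$ to $u_1=\xi'(1)$. Regard $s,x,\zeta,\Phi,\Gamma$ as functions of $u$. Then $d\theta=s\,du$, the diffusion has unit variance, and $\Gamma'=\E D^2$ is Lipschitz and bounded below by a positive constant. For $u\ge\xi'(q_{EA})$ we have $x=1$ and $\Phi=\log2\cosh y+(u_1-u)/2$. We keep these formulas beyond $u_1$.

{\sl The starting point.} Define $d=d(X_q)$ by
\[
\E_g\Phi'(u_0,X_q+d+\eps g)=M_q\,.
\]
Monotonicity gives $|d|\le|\eps|$. Taylor's formula and the lower bound on $\Phi''$ then give $|d|\le C\eps^2\cosh^2X_q$, so $\E|d|\le C\eps^2$.

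Start the diffusion at time $u_0$ from $X_q+d+\eps g$, with a new Brownian motion $W$. Denote the corresponding quantities by $M^\eps$, $\Gamma_\eps$ and $\bar D_\eps$. They satisfy $\bar D_\eps'=-x\Gamma_\eps'$. The drift has bounded derivatives in $y$. Hence the expectations of $\Phi'^{\,2}$ and $\Phi''^{\,2}$ at time $u$ have two bounded derivatives with respect to the starting point. The term linear in $\eps g$ averages to zero, so
\begin{equation}
|\Gamma_\eps-\Gamma|+|\Gamma_\eps'-\Gamma'|\le C\eps^2\,.\label{CLOSE}
\end{equation}

{\sl The martingale inequality.} Let $S(a)=\inf_y(\log2\cosh y-ay)$. Let $\alpha_u\in[-1,1]$ be a martingale and $B$ a Brownian motion in the same filtration, with $B_{u_0}=0$. Let $y_0$ be known at time $u_0$, and let $dy_u=\zeta\alpha_u\,du+dB_u$ start from $y_0$. The drift of $\Phi_\zeta(u,y_u)$ is $\zeta(\alpha\Phi_\zeta'-\Phi_\zeta'^{\,2}/2)\le\zeta\alpha^2/2$. Also $\log2\cosh y_{u_1}\ge\alpha_{u_1}y_{u_1}+S(\alpha_{u_1})$. Therefore
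\begin{equation}
\E\Phi_\zeta(u_0,y_0)\ge\E[y_0\alpha_{u_0}]+\E[\alpha_{u_1}B_{u_1}]+\E S(\alpha_{u_1})+\frac12\int_{u_0}^{u_1}\zeta\,\E\alpha_u^2\,du\,.\label{DUAL}
\end{equation}
Equality holds if $\zeta=x$ and $\alpha_u=\Phi'(u,y_u)$.

Let $T$ be a deterministic clock with $T(u_0)=u_0$ and $1/2\le T'\le2$. Take $\alpha_u=M^\eps_{T(u)}$, $dB_u=T'(u)^{-1/2}dW_{T(u)}$ and $y_0=y+\eps g$. By the choice of $d$ we have $\E[y\alpha_{u_0}]=\E[yM_q]$. So the left side of eq.~(\ref{VAR}) is at least
\begin{equation}
\cL[T]+\frac12\int_{u_0}^{u_1}(\zeta-x)\big(\Gamma_\eps(T)-s\big)\,du\,,\label{SPLIT}
\end{equation}
where
\[
\cL[T]=\eps\,\E[gM^\eps_{u_0}]+\int_{u_0}^{u_1}\sqrt{T'}\,\bar D_\eps(T)\,du+\E S(M^\eps_{T(u_1)})+\frac12\int_{u_0}^{u_1}x\,\big(\Gamma_\eps(T)-s\big)\,du\,.
\]
For the identity clock, the case of equality in eq.~(\ref{DUAL}) gives
\[
\cL[{\rm id}]=\E\big[\Phi(u_0,X_q+d+\eps g)-M_q(X_q+d)\big]-\frac12\int_q^1x\,d\theta\ge\cT+\tfrac12A(q)\eps^2-C\eps^4\,.
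\]
Here we expanded in $\eps$ and used the convexity of $\Phi$, the bound on $\E|d|$, and eq.~(\ref{DA}).

{\sl The clock.} Choose
\[
T(u)=u-\min\Big(1,\frac{u-u_0}{|\eps|}\Big)\,\frac{\Gamma_\eps(u)-\Gamma(u)}{\Gamma'(u)}\,.
\]
By eq.~(\ref{CLOSE}), $|T(u)-u|\le C\eps^2$. On $[u_0,u_0+|\eps|]$ we have $T'-1=O(|\eps|)$ and $\Gamma_\eps(T)-\Gamma=O(\eps^2)$. Afterwards we have $T'-1=O(\eps^2)$ and $\Gamma_\eps(T)-\Gamma=O(\eps^4)$. Thus
\begin{equation}
\int_{u_0}^{u_1}(T'-1)^2du+\int_{u_0}^{u_1}|\Gamma_\eps(T)-\Gamma|\,du\le C|\eps|^3\,.\label{COST}
\end{equation}

View $\zeta$ as the distribution function of a probability measure on $[q,1]$. Then $\int\zeta(\Gamma-s)\,du$ is the mean of $G$ under this measure. For $\zeta=x$ the measure is carried by $\supp\mu$, because $q\in\supp\mu$, and the mean is $\min G$. Hence $\int(\zeta-x)(\Gamma-s)\,du\ge0$. By eq.~(\ref{COST}), the second term of eq.~(\ref{SPLIT}) is at least $-C|\eps|^3$.

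It remains to compare $\cL[T]$ with $\cL[{\rm id}]$. Use $\sqrt{T'}\ge\frac12(1+T')-\frac12(T'-1)^2$ and $0\le\bar D_\eps\le1$. The term in $T'$ integrates to $\frac12\int_{u_0}^{T(u_1)}\bar D_\eps$. For $u>\xi'(q_{EA})$ we have $\Phi''=1-\Phi'^{\,2}$, so It\^o's formula gives $\frac d{du}\E S(M_u^\eps)=-\frac12\bar D_\eps(u)$. Since $q_{EA}<1$, the dependence on $T(u_1)$ cancels for small $\eps$. Using $\bar D_\eps'=-x\Gamma_\eps'$ we are left with
\[
\cL[T]-\cL[{\rm id}]\ge-\frac12\int_{u_0}^{u_1}(T'-1)^2du-\frac12\int_{u_0}^{u_1}\int_u^{T(u)}\big(x(t)-x(u)\big)\,\Gamma_\eps'(t)\,dt\,du\,.
\]
The function $x$ is monotone with values in $[0,1]$, and $0\le\Gamma_\eps'\le1$. So the double integral is at most $2\sup_u|T(u)-u|^2\le C\eps^4$. With eq.~(\ref{COST}) this gives $\cL[T]\ge\cL[{\rm id}]-C|\eps|^3$, and Lemma~\ref{LVAR} follows.\epf

\end{document}
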